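\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Minimal Gorenstein Hilbert functions]{Minimal Hilbert functions of Gorenstein algebras containing a regular sequence of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every codimension $r$ and socle degree $e$, we show that the artinian Gorenstein quotients of complete intersections of quadrics have a smallest Hilbert function, and we compute it, over any field. For $e=r-2$ we determine the possible numbers of quadratic relations. We also show that a Gorenstein algebra presented by $r+2$ quadrics must have socle degree $r-1$ if $r\le7$, but need not if $r\ge 8$.
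\end{abstract}

\maketitle

\section{Introduction}

The Eisenbud-Green-Harris conjecture \cite{EGH} describes the Hilbert functions of all quotients of a complete intersection of quadrics. It does not say which of them belong to Gorenstein quotients. Migliore and Nagel \cite{MN} took up this question, with special attention to algebras {\em presented by quadrics}, that is, having only quadratic minimal relations.

Let $R=k[x_1,\dots,x_r]$, and let $A=R/I$ be a graded artinian Gorenstein algebra with $h$-vector $(1,r,h_2,\dots,h_e)$, such that $I$ contains a regular sequence of $r$ quadrics. Then $e\le r$, and equality characterizes complete intersections. The main theorem of \cite{MN}, Theorem 3.1, treats $e=r-1$. It says that $\binom r2-2\le h_2\le\binom r2$, that the lower value occurs exactly when $A$ is presented by quadrics, and that the Hilbert function is then unique. Mastroeni, Schenck and Stillman \cite{MSS} later found the structure of these last algebras. For smaller $e$ the best lower bound we know of comes from the Eisenbud-Green-Harris conjecture itself, whose proof in characteristic zero was recently given in the preprint \cite{OAI}. Combined with the symmetry of the $h$-vector, it yields $h_2\ge\binom r2-i^2-i$ when $i=r-e\le e-2$.

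Our main result, Theorem \ref{main}, gives the optimal lower bound for the entire Hilbert function, for all $r$ and $e$ and in every characteristic. We define an explicit polynomial $\mu_{e,r}$ and prove that the $h$-polynomial of $A$ is coefficientwise at least $\mu_{e,r}$. A single algebra attains the bound in all degrees at once (Proposition \ref{construction}). For example, if $2\le i=r-e\le e$ then
\[
\mu_{e,r}(z)=(1+z)^{e-i}\bigl(2(1+z)^i-1-z^i\bigr).
\]
In this range the sharp bound in degree two is $h_2\ge\binom r2-5$ for $i=2$, and $h_2\ge\binom r2-i^2$ for $i\ge3$ (Corollary \ref{small defect}).

We then turn to $e=r-2$, and prove the counterpart of parts (a)--(c) of the theorem of Migliore and Nagel (Theorem \ref{r-2}). Here an unexpected value of $h_2$ appears. Migliore and Nagel expected that an algebra presented by quadrics with $h_2=\binom r2-2$ must have $e=r-1$, and the question is raised again in \cite[Section 3]{MSS}. We prove this for $r\le7$ and disprove it for every $r\ge8$ (Proposition \ref{converse}). The counterexamples come from a variety of spinors that occurs in eleven-dimensional supergravity \cite{BN}, \cite{Mov}. Finally, in \cite{MN} the conditions $h_2=r$ and $e=3$ are shown to be equivalent for algebras presented by quadrics with $3\le r\le9$. We extend this to $r\le41$ (Corollary \ref{h2=r}).

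Our bound applies to algebras presented by quadrics, and it is sharp for them if $r-e\le3$. We do not determine the optimal bound for this smaller class when $r-e\ge4$.

The proof is an induction on the socle degree, passing from $I$ to $I:L$ for a general linear form $L$, as in \cite{St} and \cite{MNZ}. However, our linear forms have coefficients in a division ring. This idea is taken from \cite{OAI}, where commuting forms of this kind are constructed in characteristic zero. We do not use the results of \cite{OAI}. Instead we build anticommuting forms from a Clifford algebra. They carry an action of $GL_r$, which allows a version of algebraic shifting \cite{Kal}, and an involution, which allows us to use Gorenstein duality.

\section{First constructions and Hilbert functions}\label{first}

As in \cite{MN}, a {\em Gorenstein algebra containing a regular sequence of $r$ quadrics} is a graded artinian Gorenstein algebra $A=R/I$ such that $I$ contains such a sequence and no linear form. We assume that its socle degree $e$ is at least 2, and we write $h(A)=\sum h_jz^j$. For polynomials, $f\succeq g$ means that $f-g$ has non-negative coefficients. We set $[n]=\{1,\dots,n\}$.

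Order the $p$-element sets of positive integers colexicographically: $F<G$ if the largest element of the symmetric difference lies in $G$. Let $\Delta_p(t)$ consist of the first $t$ sets, and call their subsets {\em faces}. Let $f^p_j(t)$ be the number of faces with $j$ elements, and put $f^p(t;z)=\sum_jf^p_j(t)z^j$. The Kruskal-Katona theorem \cite{Kat}, \cite{Kru} states that the members of any family of $t$ sets of size $p$ have, together, at least $f^p_j(t)$ subsets of size $j$.

The function $t\mapsto t+f_1^p(t)$ has value $p+1$ at $t=1$. From $t$ to $t+1$ it increases by 2 if $t=\binom mp$ for some $m$, and by 1 otherwise. This justifies the following definition.

\begin{definition}\label{mu}
Let $r\ge e\ge2$ and $p=e-1$. There is a unique way to write
\[
r=t+f_1^p(t)+\varepsilon,\qquad t\ge1,\quad\varepsilon\in\{0,1\},
\]
where $\varepsilon=1$ is allowed only if $t=\binom mp$ for some $m$. We set
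\[
\mu_{e,r}(z)=f^p(t;z)+z^ef^p(t;z^{-1})+\varepsilon z(1+z)^{e-2}.
\]
This is a symmetric polynomial of degree $e$ that begins with $1+rz$.
\end{definition}

\begin{proposition}\label{construction}
Over any field, $\mu_{e,r}$ is the $h$-polynomial of a Gorenstein algebra containing a regular sequence of $r$ quadrics.
\end{proposition}

\begin{proof}
Take variables $x_a$ for $1\le a\le f_1^p(t)$, variables $y_F$ for $F\in\Delta_p(t)$, and, if $\varepsilon=1$, one more variable $w$. Let them act by contraction on the corresponding capital letters, and write $X_U=\prod_{a\in U}X_a$. Let $I$ be the annihilator of
\[
G=\sum_{F\in\Delta_p(t)}Y_FX_F+\varepsilon W^2X_{[e-2]}.
\]
The contractions of $G$ by forms of degree $j$ have a basis consisting of
\begin{itemize}
\item the forms $x_U\circ G$, where $U$ is a face with $j$ elements;
\item the monomials $X_U$, where $U$ is a face with $e-j$ elements;
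\item if $\varepsilon=1$, the monomials $WX_U$ with $U\subset[e-2]$ and $|U|=e-1-j$.
\end{itemize}
Thus the $h$-polynomial is $\mu_{e,r}$. The ideal $I$ contains the regular sequence formed by the $x_a^2$, the $y_F^2$ and, if $\varepsilon=1$, the quadric $w^2-y_{[e-1]}x_{e-1}$.
\end{proof}

For $\varepsilon=0$ these algebras are trivial extensions, as in \cite{St}, of the type studied by Gondim and Zappal\`a \cite{GZ}. They include squarefree versions of the full Perazzo algebras, whose minimality among all Gorenstein algebras was conjectured in \cite{BGIZ} (see \cite{Cap} for an announced proof). That conjecture concerns different Hilbert functions.

\begin{lemma}\label{numerical}
Keep the notation of Definition \ref{mu}. Then $\mu_{e,r+1}\succeq\mu_{e,r}$. If $e\ge3$, let $t''$ be the number of members of $\Delta_p(t)$ that do not contain $1$, and put $r'=r-1-t''$. Then $r'\ge e-1$, and
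\begin{itemize}
\item[(a)] $\mu_{e,r}=(1+z)\mu_{e-1,r'}+t''(z+z^{e-1})$;
\item[(b)] $f^p_{p-1}(t''+1)+f^p_1(t''+1)\ge r'$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear unless $\varepsilon=1$. In that case $t=\binom mp$, and the next set $[p-1]\cup\{m+1\}$ adds $z(1+z)^{e-2}$ to $f^p(t;z)$, which proves the claim.

Let $t'=t-t''$. Deleting $1$ from the members that contain it gives a copy of $\Delta_{p-1}(t')$. Adding $1$ to a face with fewer than $p$ elements gives a face. Hence
\[
f^p(t;z)=(1+z)f^{p-1}(t';z)+t''z^p.
\]
In particular $r'=t'+f_1^{p-1}(t')+\varepsilon\ge e-1$. If $t=\binom mp$ then $t'=\binom{m-1}{p-1}$. So $t'$ and $\varepsilon$ are the parameters attached to $(e-1,r')$, and (a) follows.

For (b), let $F$ be the $(t''+1)$-st set not containing $1$. It comes after all members of $\Delta_p(t)$. The sets not containing $1$, up to and including $F$, form a copy of $\Delta_p(t''+1)$ with union $\{2,\dots,\max F\}$. Thus
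\[
f_1^p(t''+1)=\max F-1\ge f_1^p(t)+\varepsilon-1.
\]
Now let $\{1\}\cup G\in\Delta_p(t)$, with $1\notin G$. Let $b\in F$ be the largest element in which this set differs from $F$, and let $a\le b$ be the least integer $\ge2$ outside $G$. If $a<b$ then $G\cup\{a\}<F$. If $a=b$, counting elements gives $G\cup\{a\}=F$. In both cases $G$ is a face of our copy of $\Delta_p(t''+1)$. So $f^p_{p-1}(t''+1)\ge t'$, and (b) follows by adding the two inequalities.
\end{proof}

\section{Linear forms over a division ring}\label{division}

Extending the field does not change Hilbert functions, so in this section and the next we assume that $k$ is infinite. The following fact is essentially known; compare \cite{AL}.

\begin{lemma}\label{domain}
Let $Y$ be a finite-dimensional vector space. Let $\cQ$ be a space of quadratic forms on $Y$, with basis $\Phi_1,\dots,\Phi_n$, that contains a regular sequence of length $\dim Y$. Let $Z=k[z_1,\dots,z_n]$, and let $C$ be the Clifford algebra over $Z$ of the form $\sum z_\nu\Phi_\nu$. Then $D=C\otimes_Z\operatorname{Frac}(Z)$ is a division ring.
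\end{lemma}

\begin{proof}
The algebra $C$ is free of finite rank over its central subring $Z$, so it is enough to show that $C$ is a domain. Grade it by giving $Y$ degree 1 and each $z_\nu$ degree 2.

Suppose first that $n=\dim Y$. Then $C$ is the quadratic dual of the artinian complete intersection defined by $\cQ$, which is a Koszul algebra (see \cite{PP}). Hence every finitely generated graded $C$-module has a finite free resolution, and its rank over $Z$ is a multiple of the rank of $C$. If $u\ne0$ is homogeneous, then $Cu$ has positive rank, and so it has the same rank as $C$. The kernel of $C\to Cu$ is then torsion-free of rank zero, so it vanishes. Thus $C$ is a domain.

In general, choose the basis to begin with the regular sequence. The remaining $z_\nu$ form a central regular sequence of positive degree in $C$. The quotient by it is a domain by the first case, and hence so is $C$.
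\end{proof}

Fix a Gorenstein algebra $A=R/I$ containing a regular sequence $q_1,\dots,q_r$ of quadrics. Put $\mathfrak c=(q_1,\dots,q_r)$ and $B=R/\mathfrak c$. Let $Y$ be the space of $r\times r$ matrices, with standard basis $\gamma_{ja}$. Let $\cQ$ consist of the quadratic forms $\Phi$ on $Y$ such that
\[
\Phi\bigl((u_jx_a)_{j,a}\bigr)\in\mathfrak c\quad\text{for all }(u_1,\dots,u_r)\in k^r.
\]
Evaluating each $q_l$ on each row gives a regular sequence of length $r^2$ in $\cQ$. So Lemma \ref{domain} provides a division ring $D$. We set $\cA=D\otimes_kA$ and
\[
\theta_j=\sum_{a=1}^r\gamma_{ja}\otimes x_a\qquad(1\le j\le r).
\]
For $S\subset[r]$, let $\theta_S$ be the product of the $\theta_j$ with $j\in S$, in increasing order. Dimensions are those of left vector spaces over $D$, unless we say otherwise.

\begin{lemma}\label{theta}
\begin{itemize}
\item[(a)] In $D\otimes B$ the $\theta_j$ anticommute and have square zero.
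\item[(b)] The $\theta_S$ form a left basis and a right basis of $D\otimes B$. The image of $\theta_S$ in $\cA$ is nonzero if and only if $|S|\le e$.
\item[(c)] The group $GL_r(k)$ acts on $D$ by automorphisms. The induced action on $\cA$ fixes $A$ and sends $\theta_j$ to $\sum_lg_{lj}\theta_l$.
\item[(d)] For $a\ne b$ there is a derivation $E_{ab}$ of $D$ whose $A$-linear extension sends $\theta_a$ to $\theta_b$ and kills the other $\theta_j$.
\item[(e)] There is an involutive anti-automorphism $*$ of $D$ whose $A$-linear extension fixes every $\theta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The Clifford relations give $(\sum u_j\theta_j)^2=\sum_\nu z_\nu\otimes\Phi_\nu((u_jx_a))$ for all $u\in k^r$, which proves (a).

The action of $GL_r$ on the first index of $\gamma_{ja}$ preserves $\cQ$. The algebra $C$ is the quotient of $T(Y)\otimes\Sym(\cQ^*)$ by the relations that identify $y^2$ with evaluation at $y$. So $GL_r$ acts rationally on $C$, and its Lie algebra acts by derivations. Both actions extend to $D$, giving (c) and (d). Reversing products in the Clifford algebra gives (e).

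If $S=\{j_1<\dots<j_m\}$, then
\[
\theta_S=\sum_{a_1,\dots,a_m}\gamma_{j_1a_1}\cdots\gamma_{j_ma_m}\otimes x_{a_1}\cdots x_{a_m},
\]
and these products of $\gamma$'s belong to a $Z$-basis of $C$. So $\theta_S$ survives over a graded quotient of $B$ exactly when that quotient is nonzero in degree $m$. In particular $\theta_{[r]}\ne0$ in $D\otimes B$. Multiplying a relation $\sum_{|S|=m}d_S\theta_S=0$ on the right by $\theta_{[r]\setminus S}$ now shows that $d_S=0$. Since $\dim_kB_m=\binom rm$, we have a left basis, and applying $*$ gives a right basis.
\end{proof}

Fix an isomorphism $A_e\cong k$ and extend it to $\int:\cA_e\to D$. This is a map of $D$-bimodules, and it commutes with the operations in (c), (d) and (e). By Gorenstein duality and (b), for $u\in\cA_j$ we have
\begin{equation}\label{duality}
u=0\quad\Longleftrightarrow\quad\textstyle\int u\theta_F=0\ \text{ for all }F\text{ with }|F|=e-j.
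\end{equation}

We need two facts about matrices over $D$. First, transposing a matrix and applying $*$ to its entries preserves its rank. Second, for matrices of the same size,
\begin{equation}\label{rank}
\rk(M+M')\ \ge\ \rk\begin{pmatrix}M&M'\end{pmatrix}+\rk\begin{pmatrix}M\\M'\end{pmatrix}-\rk M-\rk M'.
\end{equation}
This inequality of Marsaglia and Styan \cite{MS} holds over any division ring. Indeed, take full rank factorizations $M=UV$ and $M'=U'V'$, and apply Sylvester's inequality to $M+M'=(U\ \,U')\binom V{V'}$.

For $1\le s\le e$, choose $S\subset[r]$ with $|S|=e-s$, and set
\[
h^{(s)}=\sum_j\dim(\cA_j\theta_S)\,z^j,\qquad\rho_s=\dim(\cA_1\theta_S).
\]
By Lemma \ref{theta}(c) these do not depend on $S$. Note that $h^{(e)}=h(A)$, $\rho_e=r$ and $h^{(1)}=1+z$. For $s\ge2$ put $c_s=\rho_s-\rho_{s-1}-1$.

\begin{lemma}\label{step}
The polynomial $h^{(s)}$ is symmetric of degree $s$. Moreover $c_s\ge0$, $\rho_s\ge s$, and for $s\ge3$,
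\[
h^{(s)}\succeq(1+z)h^{(s-1)}+c_s(z+z^{s-1}).
\]
\end{lemma}

\begin{proof}
The dimension of $\cA_j\theta_S$ is the rank of the matrix $(\int u\theta_Sv)$, where $u$ and $v$ run through $k$-bases of $A_j$ and $A_{s-j}$. Elements of $A$ are central in $\cA$, so the matrix for $s-j$ is the transpose of this one. Since $\theta_S^*=\pm\theta_S$, the involution changes the matrix at most by a sign. Hence the two ranks agree.

Let $s\ge2$ and $l\notin S$. Right multiplication by $\theta_l$ maps $\cA_j\theta_S$ onto $\cA_j\theta_S\theta_l$, and its kernel contains $\cA_{j-1}\theta_l\theta_S$. So $h^{(s)}-(1+z)h^{(s-1)}$ has non-negative coefficients. It is symmetric about $s/2$, and its coefficient of $z$ is $c_s$. All the claims follow.
\end{proof}

\section{The lower bound}\label{lower}

By Lemma \ref{step}, we have to show that $\rho_{s-1}$ cannot be much smaller than $\rho_s$. This is the heart of the paper.

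\begin{proposition}\label{key}
Let $3\le s\le e$ and $p=s-1$. If $c=c_s>0$, then
\[
\rho_{s-1}\ge f^p_{p-1}(c)+f^p_1(c).
\]
\end{proposition}

\begin{proof}
For $u\in\cA$ write $\Ann(u)=\{x\in\cA_1\mid xu=0\}$. If $u$ is a product of $e-m$ distinct $\theta_j$, this space has codimension $\rho_m$. Let $N=r-e+s$, and put
\[
P=\theta_{N+1}\cdots\theta_r,\qquad\eta=\theta_N,\qquad K=\Ann(\eta P).
\]
Then $\dim KP=\rho_s-\rho_{s-1}=c+1$.

For each $p$-subset $F$ of $[N-1]$, define a left linear functional on $K$ by $\lambda_F(x)=\int x\theta_FP$. Such functionals form a right vector space over $D$. By \eqref{duality}, if $T\subset[N-1]$ and $|T|\le p$, then the common kernel of the $\lambda_F$ with $F\supset T$ is $K\cap\Ann(\theta_TP)$.

In this proof we order the sets $F$ lexicographically: $F<G$ if the smallest element of the symmetric difference lies in $F$. Let $\Gamma$ consist of those $F$ for which $\lambda_F$ is not in the span of the earlier functionals. The sets containing $[a]$ form an initial segment, so
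\[
n_a:=\#\{F\in\Gamma\mid F\supset[a]\}=\dim K\theta_{[a]}P\qquad(0\le a\le p).
\]
In particular $|\Gamma|=c+1$.

\smallskip
{\em Step 1: $\Gamma$ is shifted.} This means that replacing an element of a member by a smaller element outside it gives a member. Let $F\notin\Gamma$, let $a\in F$, and let $b\notin F$ satisfy $a<b\le N-1$. We must show that $F'=(F\setminus\{a\})\cup\{b\}$ is not in $\Gamma$. There is an element
\[
v=\theta_FP-\sum_{G<F}\theta_GP\,d_G\qquad(d_G\in D)
\]
with $\int xv=0$ for all $x\in K$. The derivation $E=E_{ab}$ kills $\eta P$, so it preserves $K$. Hence $\int xE(v)=0$ for all $x\in K$. Now $E(\theta_F)=\pm\theta_{F'}$, and $E(\theta_G)$ is zero or $\pm\theta_{G'}$ with $G'<F'$. The terms $\theta_GP\,E(d_G)$ have $G<F<F'$. So $\lambda_{F'}$ is a combination of earlier functionals, as required.

\smallskip
{\em Step 2: We have}
\begin{equation}\label{sum}
\rho_{s-1}\ge n_1+\dots+n_{p-2}+2n_{p-1}.
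\end{equation}
Since $K\subset\Ann(\eta\theta_{[a]}P)$, we get $n_a\le\rho_{s-a}-\rho_{s-a-1}$ for $1\le a\le p-2$. These bounds add up to $\rho_{s-1}-\rho_2$. It remains to show that $\rho_2\ge2n_{p-1}$.

Put $Q=\theta_{[p-2]}P$, which has degree $e-3$, and put $\xi=\theta_{p-1}$. Consider the symmetric $r\times r$ matrices
\[
M=\Bigl(\textstyle\int x_a\eta Qx_b\Bigr),\qquad M'=\Bigl(\textstyle\int x_a\xi Qx_b\Bigr).
\]
By Lemma \ref{theta}(c), each of $M$, $M'$ and $M+M'$ has rank $\rho_2$. The matrix $(M\ \,M')$ has rank $\rho_2+\dim(\Ann(\eta Q)\xi Q)\ge\rho_2+n_{p-1}$. The involution fixes $M$ and $M'$ up to sign, so $\binom M{M'}$ has the same rank as $(M\ \,M')$. Now \eqref{rank} gives $\rho_2\ge2n_{p-1}$.

\smallskip
{\em Step 3: The largest element occurring in $\Gamma$ lies in only one member.} Write $d=n_{p-1}$ and $n=p-1+d$. By Step 1, the members containing $[p-1]$ are the sets $[p-1]\cup\{m\}$ with $p\le m\le n$, and every member is a subset of $[n]$. Since $|\Gamma|\ge2$, we have $d\ge2$.

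Let $d'$ be the number of members of the form $[p-2]\cup\{p,m\}$ with $m>p$. If $n$ lay in a second member, then Step 1 would give $[p-2]\cup\{p,n\}\in\Gamma$, and hence $d'\ge d-1$. So it suffices to prove that $d'\le d-2$. In our order, the sets $[p-2]\cup\{p,m\}$ come immediately after those containing $[p-1]$. Therefore
\[
d'=\dim\bigl((K\cap\Ann(\xi Q))\,\theta_pQ\bigr).
\]
Interchanging $\theta_{p-1}$ and $\theta_p$ shows that $d=\dim K\theta_pQ$.

Let $K'$ be the right subspace $\{y\in\cA_1\mid P\xi y=0\}$. For $p\le j\le N-1$ consider the pairing
\[
\beta_j:K\times K'\to D,\qquad\beta_j(x,y)=\textstyle\int x\theta_jQy.
\]
By Lemma \ref{theta}(c), all the $\beta_j$ and all the sums $\beta_j+\beta_l$ with $j\ne l$ have the same rank $\tau$. Since $\beta_j(\eta,\xi)\ne0$, we have $\tau\ge1$.

If $x\xi Q=0$, then applying $E_{p-1,p}$ gives $x\theta_pQ=-E_{p-1,p}(x)\xi Q$, and so $\int x\theta_pQy=0$ for all $y\in K'$. Thus pairing with $K'$ defines a linear map of rank $\tau$ on the $d$-dimensional space $K\theta_pQ$, whose kernel has dimension at least $d'$. Hence $d'\le d-\tau$.

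Suppose that $\tau=1$. By \eqref{rank}, any two of the $\beta_j$ have the same left kernel or the same right kernel. Let $\sigma$ be the composition of $*$ with the automorphism that transposes $\eta$ and $\xi$. It interchanges $K$ and $K'$, and $\sigma(\beta_j(x,y))=\pm\beta_j(\sigma y,\sigma x)$. So it carries the left kernel of each $\beta_j$ to its right kernel. It follows that all the $\beta_j$ have the same left kernel, a hyperplane $L\subset K$.

Let $x\in L$. Then $\int x\theta_jQ\xi=0$ for $p\le j\le N-1$. The same holds for $j=N$ because $x\in K$, and for the other $j$ because a factor is repeated. So $x\xi Q=0$ by \eqref{duality}. This gives $d=\dim K\xi Q\le1$, a contradiction. Therefore $\tau\ge2$ and $d'\le d-2$.

\smallskip
{\em Step 4: Counting.} Remove $[p-1]\cup\{n\}$ from $\Gamma$. By Step 3, what remains is a shifted family $\Gamma_0$ of $c$ subsets of $[n-1]$. Let $\partial\Gamma_0$ be the set of $(p-1)$-subsets of its members. If $G\in\partial\Gamma_0$ and $a$ is the least positive integer outside $G$, then $G\cup\{a\}\in\Gamma_0$. This gives a bijection between $\partial\Gamma_0$ and the pairs $(F,a)$ with $F\in\Gamma_0$, $a\ge1$ and $[a]\subset F$. Hence
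\[
|\partial\Gamma_0|=1+\sum_{a=1}^{p-1}(n_a-1).
\]
Since $n_{p-1}=n-p+1$, inequality \eqref{sum} becomes $\rho_{s-1}\ge|\partial\Gamma_0|+(n-1)$. The Kruskal-Katona theorem completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field, and let $A$ be a Gorenstein algebra containing a regular sequence of $r$ quadrics, with socle degree $e\ge2$. Then
\[
h(A)\succeq\mu_{e,r}.
\]
For all $r\ge e\ge2$ there is such an algebra with $h(A)=\mu_{e,r}$.
\end{theorem}

\begin{proof}
The last statement is Proposition \ref{construction}. We prove that $h^{(s)}\succeq\mu_{s,\rho_s}$ for $2\le s\le e$, by induction on $s$. For $s=2$ both sides equal $1+\rho_2z+z^2$.

Let $s\ge3$ and $p=s-1$. Let $t''$ and $r'=\rho_s-1-t''$ be the numbers that Lemma \ref{numerical} attaches to the pair $(s,\rho_s)$. We claim that
\begin{equation}\label{cs}
c_s\le t''.
\end{equation}
Otherwise Proposition \ref{key} and Lemma \ref{numerical}(b) give
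\[
\rho_{s-1}\ge f^p_{p-1}(t''+1)+f_1^p(t''+1)\ge r'>\rho_s-1-c_s=\rho_{s-1},
\]
which is absurd.

Thus $\rho_{s-1}=r'+\delta$ with $\delta=t''-c_s\ge0$. The polynomial $\mu_{s-1,r'+\delta}-\mu_{s-1,r'}$ has non-negative coefficients, and those in degrees $1$ and $s-2$ equal $\delta$. So its product with $1+z$ is $\succeq\delta(z+z^{s-1})$. By Lemma \ref{step}, the induction hypothesis and Lemma \ref{numerical}(a),
\begin{align*}
h^{(s)}&\succeq(1+z)\mu_{s-1,r'+\delta}+c_s(z+z^{s-1})\\
&\succeq(1+z)\mu_{s-1,r'}+t''(z+z^{s-1})=\mu_{s,\rho_s}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{small defect}
Let $A$ be as in Theorem \ref{main}, and assume that $2\le i=r-e\le e$. Then
\[
h_j\ge2\binom ej-\binom{e-i}j-\binom{e-i}{j-i}\qquad\text{for all }j.
\]
In particular, $h_2\ge\binom r2-5$ if $i=2$, and $h_2\ge\binom r2-i^2$ if $i\ge3$. All these bounds are sharp.
\end{corollary}

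\begin{proof}
Here $t=i$ and $\varepsilon=0$. The faces of $\Delta_{e-1}(i)$ are the subsets of $[e]$ that miss one of its last $i$ elements. So $f^{e-1}(i;z)=(1+z)^e-z^i(1+z)^{e-i}$, and the formulas follow.
\end{proof}

\begin{remark}
If $i=r-e\le3$, then $\mu_{e,r}=(1+z)^{e-2}(1+(i+2)z+z^2)$. This is the $h$-polynomial of an algebra presented by quadrics, namely the tensor product of a Gorenstein algebra with $h$-vector $(1,i+2,1)$ and $e-2$ copies of $k[x]/(x^2)$; see \cite[Section 2]{MN}. The case $i=1$ recovers the lower bound in \cite[Theorem 3.1]{MN}.
\end{remark}

\begin{example}
For $e=4$ we obtain the following minimal values of $h_2$. The last row shows the bound $f^3_2(r)$ that follows from the Eisenbud-Green-Harris conjecture and symmetry.
\begin{center}
\begin{tabular}{c|cccccccccccc}
$r$&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
minimal $h_2$&6&8&10&12&12&14&16&18&18&20&20&20\\
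$f^3_2(r)$&6&8&9&9&10&10&10&12&13&13&14&14
\end{tabular}
\end{center}
\end{example}

\section{Socle degree $r-2$}\label{sec r-2}

In this section we write $h_2=\binom r2-\alpha$, so that $I$ contains exactly $r+\alpha$ independent quadrics. The existence statements are over $k=\CC$, and everything else holds over any field. Tensoring with $k[x]/(x^2)$ raises $r$ and $e$ by one. It preserves $\alpha$ and the property of being presented by quadrics.

We begin with the algebra that gives the unexpected case. Let $V$ be the vector representation of $G=\operatorname{Spin}(11)$, and let $\mathbb S$ be its $32$-dimensional spin representation, with invariant symplectic form $\langle\ ,\ \rangle$. We denote by $V(\omega)$ the irreducible representation of highest weight $\omega$, so that $V=V(\omega_1)$ and $\mathbb S=V(\omega_5)$. Clifford multiplication attaches to $v\in\Lambda^mV$ the quadric $\langle\lambda,v\lambda\rangle$ on $\mathbb S$. This gives the decomposition
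\[
\CC[\mathbb S]_2=\Lambda^1V\oplus\Lambda^2V\oplus\Lambda^5V.
\]
Let $W$ be the first summand, and set $T=\CC[\mathbb S]/(W)$. The next lemma is known; see \cite{BN} and \cite{Mov}. Since the treatment in \cite{Mov} relies on computer calculations, we include a proof.

\begin{lemma}\label{spinor}
The ring $T$ is Gorenstein of dimension $23$, and its $h$-vector is $(1,9,34,66,66,34,9,1)$.
\end{lemma}

\begin{proof}
On the Grassmannian of isotropic planes $\Pi\subset V$, consider the rank $8$ bundle $\mathcal E$ with fibres $\{\lambda\mid\Pi\lambda=0\}$. Let $X\subset\mathbb S$ be the union of the fibres. The Levi subgroup acts on a fibre through the spin representation of $\operatorname{Spin}(7)$ and scalars. Decomposing into harmonics, we see that $\Sym^d\mathcal E^*$ is the sum of the irreducible bundles of highest weights $a\omega_5+b\omega_2$ with $a+2b=d$. By the Borel-Weil theorem their spaces of sections are pairwise non-isomorphic irreducible representations. The image of $\CC[\mathbb S]_d$ generates $\Sym^d\mathcal E^*$, so it contains all of them. Thus
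\[
\CC[X]_d=\bigoplus_{a+2b=d}V(a\omega_5+b\omega_2).
\]

Filter the domain $\CC[X]$ by $b$. The associated graded ring carries the Cartan product. It is therefore the Cox ring of the $21$-dimensional variety of isotropic flags of type $(2,5)$, whose anticanonical weight is $6\omega_5+5\omega_2$. This Cox ring is factorial and Cohen-Macaulay, hence Gorenstein, and it has quadratic relations on the generators $V(\omega_5)\oplus V(\omega_2)$; see \cite[Section 3.5]{BK}. These generators have degrees 1 and 2 in our grading. It follows that $\CC[X]$ is Gorenstein of dimension 23 with $a$-invariant $-16$, and that $I(X)$ is generated in degrees at most 4.

By Weyl's formula, $\CC[X]$ has dimensions $32$, $462+55$ and $4224+1408$ in degrees 1, 2 and 3. Together with symmetry, this gives the stated $h$-vector for $\CC[X]$. Consequently $I(X)_2=W$, and $I(X)$ has dimensions $352$ and $5742$ in degrees 3 and 4. It remains to see that $(W)$ has these dimensions too.

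We have $W\otimes\CC[\mathbb S]_1=V(\omega_1+\omega_5)\oplus V(\omega_5)$, of dimension 352. For $m=1,2,5$, the product $V\otimes\Lambda^mV$ is the sum of its Cartan component, $\Lambda^{m+1}V$ and $\Lambda^{m-1}V$. So $W\otimes\CC[\mathbb S]_2$ is a sum of nine pairwise non-isomorphic irreducibles, of total dimension $5742+55+11$. It suffices to show that multiplication kills no summand, except possibly $\Lambda^2V\subset V\otimes\Lambda^1V$ and $\Lambda^1V\subset V\otimes\Lambda^2V$.

The Cartan components survive because $\CC[\mathbb S]$ is a domain. Let $\kappa$, $\Omega$ and $\Sigma$ be the quadratic covariants from $\mathbb S$ to $\Lambda^1V$, $\Lambda^2V$ and $\Lambda^5V$. The other summands correspond to the covariants
\[
\kappa(\lambda)\lambda,\qquad(\kappa,\kappa),\qquad\kappa\wedge\Omega,\qquad\kappa\wedge\Sigma,\qquad\iota_\kappa\Sigma.
\]
Take a weight basis $v_0,v_{\pm1},\dots,v_{\pm5}$ of $V$. Evaluate at $\lambda=\lambda_++\lambda_-$, the sum of a highest and a lowest weight vector. The elements $v_0$, $v_1\wedge v_{-1}$ and $v_0\wedge v_1\wedge v_{-1}\wedge v_2\wedge v_{-2}$ act on $\lambda_+$ by nonzero scalars, and $\langle\lambda_-,\lambda_+\rangle\ne0$. So they occur with nonzero coefficient in $\kappa(\lambda)$, $\Omega(\lambda)$ and $\Sigma(\lambda)$, respectively. For weight reasons $\kappa(\lambda)$ is a multiple of $v_0$, and $\Sigma(\lambda)$ also involves $v_1\wedge\dots\wedge v_5$. Hence none of the five covariants vanishes.
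\end{proof}

An artinian reduction of $T$ has $r=9$, $e=7$ and $\alpha=2$. We can lower the codimension by one more, and this is optimal.

\begin{proposition}\label{converse}
Consider Gorenstein algebras presented by quadrics with $h_2=\binom r2-2$. If $r\le7$, they all have $e=r-1$. For each $r\ge8$, there is one with $e=r-2$, and with $h$-polynomial
\[
(1+z)^{r-8}(1+8z+26z^2+40z^3+26z^4+8z^5+z^6).
\]
\end{proposition}

\begin{proof}
Let $r\le7$. The algebra is not a complete intersection, so $e<r$. If $e=2$ or $e=3$, then $h_2=1$ or $h_2=r$, which forces $r=e+1$. The remaining pairs with $e\le r-2$ are $(r,e)=(6,4)$, $(7,4)$ and $(7,5)$. There, symmetry gives $h_3=6$, $7$ and $19$. But the algebra is a quotient of a complete intersection by two quadrics, so $h_3\ge\binom r3-2r$. This bound is $8$ for $r=6$ and $21$ for $r=7$, a contradiction in each case.

For existence it is enough to treat $r=8$. The quadric $q=\langle\lambda,v_0\lambda\rangle\in W$ is nondegenerate. Put $H=\CC[\mathbb S]/(q)$. We claim that $T$ has finite projective dimension over $H$.

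By \cite{BEH}, every graded maximal Cohen-Macaulay $H$-module is a direct sum of shifts of $H$ and of the two spinor modules. The spinor modules have linear resolutions in which every Betti number is $2^{15}$. So if the claim fails, there is a $j$ with $\beta^H_{m,m+j}(T)\ge2^{15}$ for all large $m$. On the other hand, the Shamash resolution \cite[Section 7]{Eis} and the Koszul complex of an artinian reduction of $T$ give
\[
\beta^H_{m,m+j}(T)\le\sum_{l\equiv m\ (2)}\beta^{\CC[\mathbb S]}_{l,l+j}(T)\le\sum_{l\equiv m\ (2)}\binom9lh_j(T)\le2^8\cdot66<2^{15}.
\]
This proves the claim. Since $H$ and $T$ are Gorenstein, the minimal resolution $\mathbb F$ of $T$ over $H$ has length $31-23=8$ and ends with a module of rank one.

The orthogonal group of $q$ acts transitively on the $30$-dimensional projective quadric $q=0$, which contains the $22$-dimensional variety $\mathbb P(X)$. Since $22+7<30$, a general $q$-isotropic subspace $U\subset\mathbb S$ of dimension 8 meets $X$ only at the origin. Then $\mathbb F\otimes_H\CC[U]$ is a minimal complex of length 8, over a polynomial ring in 8 variables, with homology of finite length. By the acyclicity lemma it is the minimal resolution of $A=T\otimes_H\CC[U]$. Hence $A$ is artinian, Gorenstein and presented by quadrics. Computing Hilbert series from $\mathbb F$ gives $h(A)=h(T)/(1+z)$, as asserted.
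\end{proof}

\begin{remark}
For $r\ge8$ these ideals have $r+2$ generators, all quadrics, and their resolutions end with $R(-2r+2)$. By \cite[Corollary 5.13]{HU}, a homogeneous Cohen-Macaulay ideal of codimension $r$ is not licci if its last shifts are at most $r-1$ times its initial degree. So in every codimension $r\ge8$ there are Gorenstein ideals of deviation two that are not licci. The existence of such ideals is left open in \cite[Section 8.4]{GNW}.
\end{remark}

For $r\le5$ the condition $e=r-2$ determines the Hilbert function, so we assume that $r\ge6$.

\begin{theorem}\label{r-2}
Let $r\ge6$, and let $A$ be a Gorenstein algebra containing a regular sequence of $r$ quadrics, with socle degree $e=r-2$ and $h_2=\binom r2-\alpha$.
\begin{itemize}
\item[(a)] We have $0\le\alpha\le5$, and all six values occur.
\item[(b)] If $A$ is presented by quadrics, then $\alpha\in\{3,4,5\}$ for $r=6,7$, and $\alpha\in\{2,3,4,5\}$ for $r\ge8$. All these values occur.
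\item[(c)] If $\alpha=5$, then $A$ is presented by quadrics and
\[
h(A)=(1+z)^{r-4}(1+4z+z^2).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Corollary \ref{small defect} gives $\alpha\le5$. Suppose that $A$ is presented by quadrics. It is not a complete intersection, and by Kunz's theorem \cite{Kunz} it is not an almost complete intersection. So $\alpha\ge2$, and Proposition \ref{converse} decides when $\alpha=2$ occurs.

For the other existence claims we may take $r=6$. Algebras presented by quadrics with $h_2=10$ and $h_2=11$ are obtained as tensor products in \cite[Section 2]{MN}. One with $h$-vector $(1,6,12,6,1)$ is constructed in \cite[Section 4]{MSS}. This proves (b).

To finish (a), let $B=\CC[x_1,\dots,x_6]/(x_1^2,\dots,x_6^2)$. Let $u_j$ and $v_j$ be the elementary symmetric polynomials in $x_1,x_2,x_3$ and in $x_4,x_5,x_6$, and put $F=u_2+u_1v_1+cv_2$. We compute the kernel of $\times F:B_2\to B_4$ using the action of $S_3\times S_3$. On the invariants, with bases $u_2,u_1v_1,v_2$ and $u_3v_1,u_2v_2,u_1v_3$, the matrix is
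\[
\begin{pmatrix}3&c&0\\3&4&3c\\0&1&3\end{pmatrix}.
\]
Its determinant is $18(2-c)$, and its rank is at least two. If $x$ is a linear form in $x_1,x_2,x_3$ whose coefficients sum to zero, then
\[
F\cdot xu_1=c\,xu_1v_2,\qquad F\cdot xv_1=2xu_1v_2+3c\,xv_3.
\]
So this isotypic component contributes a two-dimensional kernel if $c=0$, and none otherwise. In the same way one sees that $\times F$ is injective on the two remaining components. Hence the kernel has dimension $0$, $1$, $2$ for $c=1$, $2$, $0$, respectively. No nonzero linear form kills $F$, since its multiples would span a subspace of the kernel of dimension at least five. So the algebras $B/(0:F)$ realize $\alpha=0,1,2$.

Finally we prove (c), in the notation of Section \ref{division}. If $s\ge3$ and $\rho_s=s+2$, then $t=2$ and $t''=0$ in \eqref{cs}, so $\rho_{s-1}=s+1$. By descending induction $\rho_s=s+2$ for all $2\le s\le e$. This means that
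\begin{equation}\label{ann}
\Ann(\theta_S)\text{ is spanned by the }\theta_j\text{ with }j\in S,\qquad\text{if }|S|\le r-4.
\end{equation}

Let $U\subset D\otimes B_2$ be the left span of $\theta_3\theta_4$ and of the $\theta_a\theta_m$ with $a<m$ and $m\ge5$. It has codimension five. We claim that it injects into $\cA_2$. Suppose that
\[
d\,\theta_3\theta_4+\sum_{m\ge5}\ell_m\theta_m=0\quad\text{in }\cA,
\]
where $\ell_m$ lies in the span of $\theta_1,\dots,\theta_{m-1}$. Multiplying by $\theta_5\cdots\theta_r$ gives $d=0$, since $\theta_3\cdots\theta_r\ne0$. If $m$ is the least index with $\ell_m\ne0$, then multiplying by $\theta_{m+1}\cdots\theta_r$ gives $\ell_m\theta_m\cdots\theta_r=0$. This contradicts \eqref{ann} and proves the claim.

Since $\alpha=5$, the space $U$ is therefore a complement to $D\otimes(I/\mathfrak c)_2$. Let $A'=R/(I_2)$. In $D\otimes A'$, each of
\[
\theta_1\theta_2,\quad\theta_1\theta_3,\quad\theta_1\theta_4,\quad\theta_2\theta_3,\quad\theta_2\theta_4
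\]
equals an element of $U$. Give $\theta_a$ weight $a$ if $a\le4$, and weight $7$ otherwise. Then these five relations, multiplied on the right by other $\theta_j$, rewrite a product in terms of products of larger weight. So $D\otimes A'$ is spanned by the $\theta_S$ divisible by none of the five. Counting them and applying Theorem \ref{main}, we obtain
\[
(1+z)^{r-4}(1+4z+z^2)\succeq h(A')\succeq h(A)\succeq(1+z)^{r-4}(1+4z+z^2).
\]
Hence $A=A'$, and (c) follows.
\end{proof}

In particular, the $h$-vectors $(1,6,h_2,6,1)$ with $h_2=7,8,9$, which are not decided in \cite[Section 6]{MN}, do not occur for algebras presented by quadrics. We do not know the answer to the following question.

\begin{question}
If $A$ is presented by quadrics and $e=r-2$, do $r$ and $h_2$ determine its Hilbert function?
\end{question}

\section{The case $h_2=r$}

For algebras presented by quadrics in characteristic zero, Migliore and Nagel show in \cite[Section 5]{MN} that $h_2=r$ and $e\ge4$ force $r\ge4e-6$. Theorem \ref{main} replaces this linear bound by an exponential one.

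\begin{corollary}\label{h2=r}
Let $A$ be a Gorenstein algebra containing a regular sequence of $r$ quadrics. If $e\ge4$ and $h_2\le r$, then
\[
r>2e-3+\binom{2e-3}{e-1}\qquad\text{and}\qquad r\ge42.
\]
Thus, for $3\le r\le41$, we have $h_2=r$ if and only if $e=3$. Within this class of algebras the number $41$ is optimal.
\end{corollary}

\begin{proof}
Let $p=e-1$, and write $f_j=f_j^p(t)$. By Theorem \ref{main},
\[
h_2-r\ge(f_2-f_1)+(f_{p-1}-f_p)+\varepsilon(e-3).
\]
Every vertex lies in at least two faces of size two, so $f_2\ge f_1$. Equality is possible only if $p=3$ and $t=1$, and then $f_{p-1}>f_p$.

If $t\le\binom{2p-1}p$, then all faces lie in $[2p-1]$. Each face of size $p-1$ then lies in at most $p$ members, so $f_{p-1}\ge f_p$. Hence $h_2>r$ in this range, which proves the first inequality. For $e\ge5$ it implies the second.

Let $e=4$ and $10<t\le35$. Write $t=\binom m3+u$ with $m\in\{5,6\}$ and $1\le u\le\binom m2$, and let $v$ be least with $u\le\binom v2$. Then $f_1=m+1$ and $f_2=\binom m2+v$. So $h_2-r$ is at least $2v+4-u$ if $m=5$, and at least $2v+3-u$ if $m=6$. These numbers are positive unless $t=35$, in which case $r\ge42$. Finally, $\mu_{4,42}$ has coefficients $(1,42,42,42,1)$.
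\end{proof}

\end{document}
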